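\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The weak Liouville--Arnol'd theorem from one point]{The Weak Liouville--Arnol'd Theorem from a Single Regular Point}
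\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler and Sorrentino studied Tonelli Hamiltonians in $n$ degrees of freedom with $n$ first integrals, not necessarily in involution, that are independent along an entire Aubry set. We show that independence at one point of a Mather set is enough. The Mather set is then an invariant Lagrangian graph and a homogeneous space of a compact Lie group. These graphs depend differentiably on their cohomology class, and Mather's $\alpha$-function is as smooth as the data there, with positive definite Hessian. The configuration spaces that occur are exactly the homogeneous spaces of compact connected Lie groups. Without a hypothesis on the Mather sets there is no restriction: every closed manifold carries a $C^2$ Tonelli Hamiltonian with $n$ commuting integrals that are independent on an open dense set. This disproves a conjecture of Butler and Sorrentino in every dimension $n\geq2$.
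\end{abstract}
\maketitle

\section{Introduction}

The Liouville--Arnol'd theorem produces invariant Lagrangian tori from first integrals that are independent and in involution. For convex Hamiltonians on a cotangent bundle, Sorrentino \cite{Sor} discovered that involution can be dispensed with, because the integrals preserve the action-minimizing sets of Mather theory. Independence is then the only hypothesis left, and this paper is concerned with two questions about it.

\begin{question}\label{q1}
Where must the integrals be independent in order to force an invariant Lagrangian graph, and how regular is the resulting family of graphs?
\end{question}

\begin{question}\label{q2}
Which manifolds are the configuration spaces of such systems?
\end{question}

\subsection*{Weak integrability}
Throughout, $M$ is a closed connected manifold of dimension $n$ with first Betti number $b$. A function $H\in C^2(T^*M)$ is \emph{Tonelli} if it is fibrewise superlinear and its fibre Hessian $H_{pp}$ is positive definite. An \emph{integral map} of $H$ is a $C^2$ map $F=(F_1,\dots,F_n):T^*M\to\R^n$ with $\{H,F_i\}=0$ for all $i$. Its set of regular points is $\Reg F$. Following \cite{BS}, $H$ is \emph{weakly integrable} if it has an integral map for which $\Reg F$ is dense. The Mather, Aubry and Ma\~n\'e sets of a class $c\in H^1(M;\R)$ are written $\cM^*_c\subset\cA^*_c\subset\cN^*_c$, and $\alpha,\beta$ are Mather's functions (see section \ref{sec:am}).

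The case $\Reg F=T^*M$ is treated in \cite{Sor}. Butler and Sorrentino \cite[Theorem 1.1]{BS}\footnote{Numbered references to \cite{BS} are to the arXiv version.} assume that the whole of $\cA^*_c$, or of $\cM^*_c$, lies in $\Reg F$. They obtain an invariant Lagrangian graph in each class near $c$, show that its orbits are mutually conjugate with a common rotation vector, and deduce that $\alpha$ and $\beta$ are differentiable; see also the survey \cite{Sor2}. They leave open whether the frequency map $D\alpha$ is as regular as the Hamiltonian vector field, and how the graphs depend on the class (remark after their Theorem 1.3). They also conjecture that weak integrability alone implies $b\leq n$, with equality only for the torus (remark after their Theorem 1.1).

\subsection{Results}
Our answer to Question \ref{q1} is the following. It does not require $\Reg F$ to be dense. Write $\phi^t$ for the flow of $H$, and $\T^b$ for the quotient of $H_1(M;\R)$ by the lattice of integral classes.

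\begin{theorem}[Weak Liouville--Arnol'd from one point]\label{thm:main}
Let $H$ be a Tonelli Hamiltonian and $F$ an integral map, both of class $C^r$, $2\leq r\leq\infty$. The set
\[
\cO=\{c\in H^1(M;\R)\ :\ \cM^*_c\cap\Reg F\neq\emptyset\}
\]
is open, and the following hold.
\begin{enumerate}
\item For $c\in\cO$, the sets $\cM^*_c$, $\cA^*_c$ and $\cN^*_c$ all equal the graph $\Lambda_c$ of a closed $1$-form $\eta_c$ on $M$ of class $c$. These graphs are pairwise disjoint. The map $(c,x)\mapsto\eta_c(x)$ is $C^{r-1}$ on $\cO\times M$, and it is $C^r$ on the preimage of $\Reg F$.
\item Each $\Lambda_c$ is $C^{r-1}$-diffeomorphic to a homogeneous space $K/L$ of a compact connected Lie group. The flows of the $F_i$ become one-parameter subgroups of $K$, and $\phi^t$ becomes a central one-parameter subgroup.
\item The function $\alpha$ is $C^r$ on $\cO$ and has positive definite Hessian there. The map $D\alpha$ is a $C^{r-1}$ diffeomorphism of $\cO$ onto an open subset of $H_1(M;\R)$, on which $\beta$ is $C^r$.
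\item For $c\in\cO$ there is a $C^{r-1}$ fibre bundle $\Theta_c:\Lambda_c\to\T^b$, whose fibre is connected and has finite fundamental group, such that
\[
\Theta_c\circ\phi^t=\Theta_c+t\,D\alpha(c).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the orbits in $\Lambda_c$ are quasi-periodic, are conjugate by diffeomorphisms isotopic to the identity, and preserve a volume. All invariant probability measures on $\Lambda_c$ have rotation vector $D\alpha(c)$. So the dynamical conclusions of \cite[Theorem 1.1]{BS} follow from one regular point, and (i) and (iii) settle the regularity questions raised there. A one-point hypothesis occurs in \cite[Theorem 1.4]{BS}, but only for left-invariant Hamiltonians on quotients of amenable groups. Example \ref{ex:sharp} shows that the Mather set cannot be replaced by the Aubry set, that $n-1$ integrals do not suffice, and that every flow allowed by (ii) occurs.
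\end{remark}

The next two theorems answer Question \ref{q2} under three hypotheses: one regular point in a Mather set, a Mather set of regular points, and weak integrability alone.

\begin{theorem}\label{thm:top}
\begin{enumerate}
\item There is a pair $(H,F)$ on $T^*M$ with $\cO\neq\emptyset$ if and only if $M$ is diffeomorphic to a homogeneous space of a compact connected Lie group. In that case $M$ is a principal $\T^b$-bundle over a closed manifold $B$ with finite fundamental group. In particular $b\leq n$, $b\neq n-1$, and $b=n$ only if $M$ is a torus.
\item There is a pair $(H,F)$ with $\cM^*_c\subset\Reg F$ for some $c$ if and only if $M$ has a Riemannian metric with $n$ everywhere independent Killing fields. In that case $B$ can be chosen parallelisable.
\end{enumerate}
In both cases the pair can be chosen with $\Reg F$ dense and $H$ Riemannian.
\end{theorem}

\begin{remark}
Part (ii) also corrects the topological assertions of \cite[Theorems 1.1(i) and 1.2]{BS}. Under the hypotheses made there, the torus fibre can be a point and the bundle need not be trivial: see Example \ref{ex:corr}. We do not use those assertions.
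\end{remark}

\begin{theorem}\label{thm:all}
Let $M$ be any closed connected manifold of dimension $n\geq2$. There are a Tonelli Hamiltonian $H\in C^2(T^*M)$ and functions $F_2,\dots,F_n\in C^\infty(T^*M)$ such that $H,F_2,\dots,F_n$ are pairwise in involution and independent on an open dense set. Moreover, an open dense subset of $T^*M$ consists of periodic orbits of $H$.
\end{theorem}

Taking for $M$ the product of a closed surface with $\T^{n-2}$, we see that both parts of the conjecture of \cite{BS} fail for every $n\geq2$. By Theorem \ref{thm:top}, the conjecture becomes true once a single point of some Mather set is regular.

Theorem \ref{thm:all} contrasts with the obstructions of Kozlov \cite{Koz} and Taimanov \cite{Tai} to analytic integrability of geodesic flows, which include the bound $b\leq n$; see also Bialy \cite{Bia}. Butler \cite{But} and Bolsinov--Taimanov \cite{BT} showed that smooth integrals escape some of these obstructions on certain nilmanifolds and solvmanifolds.

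\begin{remark}
The Hamiltonian in Theorem \ref{thm:all} has the regularity required in \cite{BS}, but we do not obtain more, and we do not claim that its singular set has measure zero. For $n\geq4$ there are elementary real-analytic counterexamples to the conjecture (Example \ref{ex:analytic}). We leave open whether $C^\infty$ counterexamples exist for $n=2,3$.
\end{remark}

\subsection{Methodological remarks}
Two ideas in the proof of Theorem \ref{thm:main} come from earlier work. The flows of the integrals sweep out an open piece of the Mather set \cite{Sor}, and semicontinuity of the Ma\~n\'e set gives access to nearby classes \cite{BS}. In those papers the open piece is also closed, because every point of it and of its boundary is regular. Here its boundary could be singular, and the main task is to show that there is no boundary.

To do this we average the fibre Hessian of $H$ along the flow. The result is a Riemannian metric that is invariant under the flows of \emph{all} the integrals, and a convexity inequality shows that its volume is finite. A homogeneous Riemannian manifold of finite volume is compact. The triangular form of the derivative along an invariant Lagrangian graph, from which this computation starts, is standard. Arnaud and Xue \cite{AX} use it to bound the derivative of the flow in their $C^1$ version of the Liouville--Arnol'd theorem on the torus.

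Theorem \ref{thm:all} is proved by inserting integrable islands one at a time. It relies on two cited perturbation theorems, stated in section \ref{sec:all}, which are not used elsewhere. We modify derivatives along orbits in the manner of Franks \cite{Fra}. Creating elliptic orbits by such perturbations goes back to Newhouse \cite{New}.

\section{Action-minimizing sets and integrals of motion}\label{sec:am}

Let $\pi:T^*M\to M$ be the projection, and define $X_f$ by $\omega(X_f,\cdot)=df$, so that $\dot x=f_p$. The Mather set $\cM^*_c\subset T^*M$ is the union of the supports of the invariant probability measures that minimize the Lagrangian action corrected by a closed form of class $c$. The minimal action is $-\alpha(c)$. The function $\alpha$ is convex, and $\beta$ is its convex conjugate. For the Aubry and Ma\~n\'e sets we refer to \cite{Fat} or \cite[section 2]{BS}. Only the following facts are needed.

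\begin{itemize}
\item[(M1)] The sets $\cM^*_c\subset\cA^*_c\subset\cN^*_c$ are non-empty, compact and invariant, and lie in $H^{-1}(\alpha(c))$. The set $\cM^*_c$ is the support of an invariant probability measure \cite{Mat,Car,Fat}.
\item[(M2)] $\cA^*_c$ is contained in the graph of a Lipschitz closed $1$-form of class $c$ \cite{Ber}.
\item[(M3)] If $\pi(\cA^*_c)=M$, then $\cN^*_c=\cA^*_c$. Every neighbourhood of $\cN^*_c$ contains $\cN^*_{c'}$ for all $c'$ close to $c$ (see \cite{Fat} and the proof of \cite[Theorem 1.1]{BS}).
\item[(M4)] $\cM^*_c$ is invariant under the flow of every $C^2$ first integral \cite[Lemma 2.2]{Sor}.
\item[(M5)] An invariant probability measure carried by an invariant Lagrangian graph of class $c$ is minimizing for $c$ \cite{FGS}.
\end{itemize}

Let $H$ and $F$ be as in Theorem \ref{thm:main}. The flow $\psi_i^s$ of $F_i$ preserves the compact levels of $H$, so it is complete. It is symplectic, so it commutes with $\phi^t$. Let $\cG$ be the group of $C^{r-1}$ symplectomorphisms generated by the $\psi_i^s$ and the $\phi^t$. Then $\phi^t$ is central in $\cG$, and $\cG$ preserves every Mather set. For $s\in\R^n$ put
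\[
\Psi_s=\psi_1^{s_1}\circ\dots\circ\psi_n^{s_n}.
\]

\begin{lemma}[cf.\ {\cite[Lemma 3.4]{Sor}}]\label{lem:orbit}
Let $z\in\cM^*_c\cap\Reg F$ and $\Lambda=\cG z$. Then $\Lambda$ is open in $\cM^*_c$, and it is the graph of a closed $C^{r-1}$ form $\eta$ over a connected open set $U\subset M$. For each $\psi\in\cG$, the map $s\mapsto\psi\Psi_sz$ is a local parametrisation of $\Lambda$ at $s=0$. The map $F$ is constant on $\Lambda$.
\end{lemma}

\begin{proof}
The map $s\mapsto\psi\Psi_sz$ is $C^{r-1}$, and it is an immersion at $0$ because the vectors $X_{F_i}(z)$ are independent. By (M4) and (M2) its image lies in a Lipschitz graph, so none of its non-zero tangent vectors is vertical. Its composition with $\pi$ is therefore a local diffeomorphism at $0$, and it parametrises a neighbourhood of $\psi z$ in that graph. This gives all the assertions about $\Lambda$ except connectedness, which holds because $\cG$ is generated by flows. Finally, $X_{F_i}$ is tangent to the Lagrangian manifold $\Lambda$, so $dF_i$ vanishes on $T\Lambda$.
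\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the notation of Lemma \ref{lem:orbit} and identify $\Lambda$ with $U$ by means of $\pi$. Thus $\cG$ acts transitively on $U$, and the generating flows have the vector fields
\[
Y(x)=H_p(x,\eta(x)),\qquad Y_i(x)=(F_i)_p(x,\eta(x)).
\]
Norms refer to a fixed Riemannian metric on $M$.

\begin{lemma}\label{lem:bounded}
For each $x\in U$, the orbit $\{\phi^tx\}$ has compact closure in $U$. The derivative $D\phi^t(x):T_xU\to T_{\phi^tx}U$ and its inverse are bounded uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
Let $Q\subset\R^n$ be a closed cube centred at $0$, and let $V=\{\Psi_sz:s\in Q\}$. This is a neighbourhood of $z$ in $\cM^*_c$, so it has positive mass for the measure in (M1). Hence there is a maximal finite family of pairwise disjoint sets $\phi^{t_1}V,\dots,\phi^{t_m}V$. For any $t$, the set $\phi^tV$ meets one of them. Since $\phi^t$ is central,
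\[
\phi^tz=\phi^{t_j}\Psi_s^{-1}\Psi_{s'}z\qquad\text{for some $j$ and some }s,s'\in Q.
\]
The points on the right form a compact subset of $U$. So the orbit of $z$ is relatively compact in $U$, and applying $\cG$ shows that every orbit is.

For $\psi\in\cG$, the vector fields $\psi_*X_{F_1},\dots,\psi_*X_{F_n}$ are continuous on $T^*M$, hence bounded on $\cM^*_c$. They are $\phi^t$-invariant and tangent to $\Lambda$, and they frame $\Lambda$ near $\psi z$. It follows that $\|D\phi^t(y)\|$ is bounded uniformly for $t\in\R$ and $y$ in any compact subset of $U$. Apply this to the closure of the orbit of $x$, noting that $D\phi^t(x)^{-1}=D\phi^{-t}(\phi^tx)$.
\end{proof}

\begin{lemma}\label{lem:metric}
The manifold $U$ carries a continuous $\cG$-invariant Riemannian metric of finite volume.
\end{lemma}

\begin{proof}
We work with metrics on $T^*U$, that is, with positive definite contravariant $2$-tensors. One such tensor is $g(x)=H_{pp}(x,\eta(x))$.

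Along $\Lambda$, the tangent space of $T^*M$ is the sum of two Lagrangian subspaces: $T\Lambda\cong T_xU$ and the vertical space $T^*_xU$. Each $\psi\in\cG$ is symplectic and preserves $\Lambda$. In this splitting its derivative is therefore
\[
\begin{pmatrix}A_\psi&A_\psi\sigma_\psi\\0&(A_\psi^{*})^{-1}\end{pmatrix},
\]
where $A_\psi$ is the derivative of $\psi$ on $U$, and $\sigma_\psi(x):T_x^*U\to T_xU$ is a continuous contravariant $2$-tensor on $U$. Multiplying two such matrices gives
\begin{equation}\label{eq:cocycle}
\sigma_{\psi\psi'}=\sigma_{\psi'}+(\psi')^*\sigma_\psi .
\end{equation}
The variational equation gives $\frac{d}{dt}\big|_{t=0}\sigma_{\phi^t}=g$. By \eqref{eq:cocycle},
\[
\sigma_{\phi^T}=T\,g_T,\qquad\text{where}\quad g_T=\frac1T\int_0^T(\phi^t)^*g\,dt .
\]
Now apply \eqref{eq:cocycle} to both sides of $\psi\phi^T=\phi^T\psi$. We obtain
\begin{equation}\label{eq:key}
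\psi^*g_T-g_T=\frac1T\left((\phi^T)^*\sigma_\psi-\sigma_\psi\right).
\end{equation}
By Lemma \ref{lem:bounded}, the right side tends to $0$ at each point as $T\to\infty$.

The same lemma shows that the tensors $g_T(z)$ stay in a compact set of positive definite tensors. Choose $T_k\to\infty$ along which they converge. By \eqref{eq:key} and transitivity, $g_{T_k}$ converges at every point of $U$, and the limit $\bar g$ is $\cG$-invariant and positive definite. It is continuous, because its value at $\psi\Psi_sz$ is the push-forward of $\bar g(z)$ by $\psi\Psi_s$.

In coordinates, the volume density of a contravariant metric $h$ is $\vol_h=(\det h)^{-1/2}|dx|$. This is a convex function of $h$. By Jensen's inequality and the invariance of $U$,
\[
\int_U\vol_{g_T}\leq\frac1T\int_0^T\!\!\int_U(\phi^t)^*\vol_g\,dt=\int_U\vol_g .
\]
The last integral is finite, since $H_{pp}$ is bounded below on the compact set $\cM^*_c$. By Fatou's lemma, $\bar g$ has finite volume.
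\end{proof}

\begin{proposition}\label{prop:homog}
We have $U=M$ and $\Lambda=\cM^*_c=\cA^*_c=\cN^*_c$. The closure $K$ of the image of $\cG$ in the isometry group of $\bar g$ is a compact connected Lie group. If $L$ is the stabiliser of $z$, the orbit map $K/L\to M$ is a $C^{r-1}$ diffeomorphism.
\end{proposition}

\begin{proof}
Give $U$ the distance defined by $\bar g$, and choose $\rho>0$ such that the closed ball of radius $2\rho$ about $z$ is compact. By transitivity, all closed balls of radius $2\rho$ are compact and all balls of radius $\rho$ have the same positive volume. So there is a finite maximal family of disjoint balls of radius $\rho$. The concentric closed balls of radius $2\rho$ cover $U$. Hence $U$ is compact as well as open, and $U=M$. The equalities follow from (M1)--(M3).

The isometry group of a compact metric space is compact, so $K$ is compact. It is connected because $\cG$ is generated by flows. A compact group that acts effectively and transitively on a connected manifold is a Lie group \cite[Chapter VI]{MZ}. The orbit map $K/L\to M$ is an equivariant homeomorphism; let $\iota$ be its inverse. The flows $\psi_i^s$ are continuous one-parameter subgroups of $K$, so $\psi_i^s=\exp(s\xi_i)$ for some $\xi_i$ in the Lie algebra $\fk$. Then
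\[
\iota(\Psi_sz)=\exp(s_1\xi_1)\cdots\exp(s_n\xi_n)L ,
\]
so $\iota$ is $C^{r-1}$ near $z$. By $\cG$-equivariance it is $C^{r-1}$ everywhere and has constant rank. A homeomorphism of constant rank is a diffeomorphism.
\end{proof}

To control the dependence on $c$ we need action variables defined by loops of regular points. Let $R=\pi(\Lambda\cap\Reg F)$. This is the open set on which $Y_1,\dots,Y_n$ are independent. Let $\theta^1,\dots,\theta^n$ be the dual coframe on $R$.

\begin{lemma}\label{lem:loops}
There are smooth loops $\gamma_1,\dots,\gamma_n$ in $R$ such that the matrix $\big(\int_{\gamma_j}\theta^i\big)$ is invertible.
\end{lemma}

\begin{proof}
Otherwise there is $v\in\R^n\setminus\{0\}$ such that $\sum v_i\theta^i$ integrates to zero over every loop in $R$. Then $\sum v_i\theta^i=du$ on $R$. Identify $M$ with $K/L$ and elements of $\fk$ with vector fields. The fields $Y_i=\xi_i$ are then smooth, and so is $u$. We have $\xi_iu=v_i$.

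If $\xi u$ and $\xi'u$ are constant on $R$, then $[\xi,\xi']u=0$. Therefore $\xi\mapsto\xi u$ is a real-valued linear functional on the subalgebra $\fk_0$ generated by the $\xi_i$, and it vanishes on $[\fk_0,\fk_0]$. As a subalgebra of a compact Lie algebra, $\fk_0$ is the sum of $[\fk_0,\fk_0]$ and its centre. Since $v\neq0$, some $\zeta$ in that centre has $\zeta u=1$.

The flow of $\zeta$ preserves each $Y_i$, so it preserves $R$. Thus $u(\exp(t\zeta)x)=u(x)+t$ for all $x\in R$ and $t\in\R$. This is impossible, because $K$ is compact and so $\exp(t_k\zeta)\to1$ along some sequence $t_k\to\infty$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
Proposition \ref{prop:homog} applies to every $c\in\cO$. It gives (ii) and the first sentence of (i). Two of the graphs that meet are the same $\cG$-orbit, so they have the same class. This proves disjointness.

\smallskip\noindent\emph{Openness.} Let $c_0\in\cO$. The open set $\bigcup_{\psi\in\cG}\psi(\Reg F)$ contains $\Lambda_{c_0}=\cN^*_{c_0}$. By (M3) it contains $\cM^*_c$ for all $c$ near $c_0$. Since $\cM^*_c$ is $\cG$-invariant, it meets $\Reg F$, and so $c\in\cO$. By (M3) again, $\eta_c\to\eta_{c_0}$ uniformly as $c\to c_0$. In particular the constant value $a(c)\in\R^n$ of $F$ on $\Lambda_c$ is continuous in $c$.

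\smallskip\noindent\emph{Regularity.} Apply Lemma \ref{lem:loops} to $\Lambda_{c_0}$, and let $x_0\in R$ be arbitrary. Over $R$, the fibre derivative $F_p$ is invertible along $\Lambda_{c_0}$. For $x$ near the compact set $\{x_0\}\cup\gamma_1\cup\dots\cup\gamma_n$ and $a$ near $a(c_0)$, the equation $F(x,p)=a$ therefore has a unique solution $p=p_a(x)$ near $\eta_{c_0}(x)$. This solution is $C^r$ in $(a,x)$, and $\partial p_a/\partial a_i=\theta^i$ at $a=a(c_0)$. By the choice of the loops,
\[
I(a)=\Big(\int_{\gamma_1}p_a,\dots,\int_{\gamma_n}p_a\Big)
\]
is a $C^r$ local diffeomorphism at $a(c_0)$. For $c$ near $c_0$, uniqueness gives $\eta_c=p_{a(c)}$ near that compact set. Hence
\[
I(a(c))=\big(\langle c,[\gamma_1]\rangle,\dots,\langle c,[\gamma_n]\rangle\big).
\]
The right side is linear in $c$, so $a(c)$ is $C^r$. It follows that $\eta_c(x)$ is $C^r$ near $(c_0,x_0)$, and that $\alpha(c)=H(x_0,\eta_c(x_0))$ is $C^r$ near $c_0$.

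Any other point of $\Lambda_{c_0}$ has the form $\psi(x_0,\eta_{c_0}(x_0))$ with $\psi\in\cG$, and $\psi$ preserves every $\Lambda_c$. The map $(c,x)\mapsto\psi(x,\eta_c(x))\in\Lambda_c$ is $C^{r-1}$ near $(c_0,x_0)$, and $(c,x)\mapsto(c,\pi\psi(x,\eta_c(x)))$ is a local diffeomorphism there. So $\eta_c(x)$ is $C^{r-1}$ everywhere. This completes (i).

\smallskip\noindent\emph{Proof of (iv).} Fix $c\in\cO$. For $v\in H^1(M;\R)$ let $\dot\eta_v=\frac{d}{ds}\big|_{s=0}\eta_{c+sv}$. This is a $C^{r-2}$ form whose integral over any loop $\gamma$ is $\langle v,[\gamma]\rangle$. Differentiating $H(x,\eta_c(x))=\alpha(c)$ and $F_i(x,\eta_c(x))=a_i(c)$ with respect to $c$ gives
\begin{equation}\label{eq:const}
\dot\eta_v(Y)=\langle v,D\alpha(c)\rangle,\qquad\dot\eta_v(Y_i)=\langle v,Da_i(c)\rangle .
\end{equation}
Define $\Theta_c:M\to\T^b$ by $\langle v,\Theta_c(x)\rangle=\int_z^x\dot\eta_v$. This map is $C^{r-1}$ and induces the identity on $H_1(M;\Z)/\text{torsion}$. By \eqref{eq:const}, $\Theta_c\circ\phi^t=\Theta_c+tD\alpha(c)$, and each $\psi_i^s$ also changes $\Theta_c$ by a constant. By density, there is a continuous homomorphism $\chi:K\to\T^b$ with $\Theta_c(kx)=\Theta_c(x)+\chi(k)$.

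Let $K'=[K,K]$, a compact connected semisimple group. The bundle $K/L\to K/K'L$ has a torus as base. Its fibre $K'/(K'\cap L)$ is connected and has finite fundamental group. So its projection induces an isomorphism on first homology modulo torsion. The map $\Theta_c$ is this projection followed by the homomorphism $K/K'L\to\T^b$ induced by $\chi$. That homomorphism of tori is bijective on $H_1$, so it is an isomorphism. This proves (iv).

\smallskip\noindent\emph{Proof of (iii).} A closed $C^1$ form of class $v$ differs from $\dot\eta_v$ by the differential of a $C^1$ function. By \eqref{eq:const}, every invariant probability measure on $\Lambda_c$ therefore has rotation vector $D\alpha(c)$. Let $\mu$ be the normalised volume of $\bar g$, which is invariant. By Taylor's formula there is $\kappa>0$ such that, for $c'$ near $c$ and at every point of $M$,
\[
\alpha(c')-\alpha(c)\geq(\eta_{c'}-\eta_c)(Y)+\kappa|\eta_{c'}-\eta_c|^2 .
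\]
Integrate against $\mu$. This measure has a positive continuous density, and the $L^2$ norm of a closed form is at least that of the harmonic form in its class. Hence, for some $\kappa'>0$,
\[
\alpha(c')-\alpha(c)\geq\langle c'-c,D\alpha(c)\rangle+\kappa'|c'-c|^2 .
\]
So $D^2\alpha(c)$ is positive definite. If $D\alpha(c)=D\alpha(c')$ with $c\neq c'$, then the convex function $\alpha$ is affine on the segment between them, which is excluded. Thus $D\alpha|\cO$ is a $C^{r-1}$ diffeomorphism onto an open set. On that set $D\beta=(D\alpha)^{-1}$, so $\beta$ is $C^r$.
\end{proof}

\section{Homogeneous structures}\label{sec:homog}

\begin{proof}[Proof (Theorem \ref{thm:top})]
Suppose that $c\in\cO$. By Proposition \ref{prop:homog}, $M$ is $C^1$-diffeomorphic to $K/L$, and hence smoothly diffeomorphic to it. We identify the two. The metric $\bar g$ is $K$-invariant, so it is smooth, and the $Y_i$ are Killing fields. If $\cM^*_c\subset\Reg F$, they are independent everywhere.

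The group $K$ is the product of $K'$ and the identity component of its centre. So there is a central torus $T\subset K$ on which $\chi$ restricts to a finite covering of $\T^b$. A central element with a fixed point acts trivially, so $T$ acts freely. The base $B=M/T$ is the quotient of a fibre of $\Theta_c$ by a free action of the finite group $T\cap\ker\chi$. Thus $\pi_1(B)$ is finite. In particular $B$ is not a circle, so $b\neq n-1$. If $b=n$, then $B$ is a point and $M$ is a torus.

Suppose that the $Y_i$ frame $M$. By \eqref{eq:const}, the vectors $D\Theta_c(Y_i)$ are constant. So $n-b$ constant linear combinations of the $Y_i$ frame $\ker D\Theta_c$. These fields are $T$-invariant and span a complement to the $T$-orbits, so they descend to a framing of $B$.

Conversely, let $M=K/L$ with an invariant metric, and let $Y_1,\dots,Y_n$ be fundamental vector fields that are independent at some point. Put
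\begin{equation}\label{eq:model}
H=\tfrac12|p|^2,\qquad F_i=\langle p,Y_i\rangle .
\end{equation}
The $F_i$ are first integrals, and $\cM^*_0$ is the zero section by (M5). The map $F$ is regular over every point at which the $Y_i$ are independent. By analyticity those points are dense in $M$. So $0\in\cO$ and $\Reg F$ is dense. If the $Y_i$ are everywhere independent Killing fields of some metric, the same formulae give $\Reg F=T^*M$.
\end{proof}

\begin{example}[Sharpness of Theorem \ref{thm:main}]\label{ex:sharp}
(a) For the pendulum $H=\frac12p^2+\cos x$ take $F=H$, and let $c$ be the class of the upper separatrix. The Aubry set is the closure of that separatrix, and all but one of its points are regular. It is not a $C^1$ graph, and the Mather set is a single point.

(b) Let $\Sigma$ be a closed Riemannian surface of genus at least $2$, and let $M=\Sigma\times\T^{n-2}$ with the product metric. The energy and the $n-2$ momenta of the flat torus are independent on every Mather set whose class is non-zero on $\Sigma$. But $M$ is not homogeneous, since $b>n$.

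(c) Let $Y$ generate a central one-parameter subgroup of $K$. In \eqref{eq:model}, replace $H$ by $\frac12|p|^2+\langle p,Y\rangle$. The $F_i$ remain first integrals. By (M5), $\cM^*_0$ is still the zero section, and the flow on it is that of $Y$.
\end{example}

\begin{example}\label{ex:corr}
Let $\Gamma$ be a finite subgroup of a compact connected Lie group $G$ with a bi-invariant metric. The right-invariant vector fields give a Killing framing of $G/\Gamma$. So \eqref{eq:model} satisfies the hypotheses of \cite[Theorem 1.1]{BS}; for trivial $\Gamma$, compare the appendix of \cite{Sor}.

The choice $G=\mathrm{SU}_2$, $\Gamma=\{1\}$ gives $S^3$. This is not a bundle with fibre a torus of positive dimension over a parallelisable base.

Next let $G=S^1\times\mathrm{SU}_2$. Let $\Gamma$ be the graph of the homomorphism from the quaternion group $Q_8$ onto $\{\pm1\}\subset S^1$ with kernel $\langle i\rangle$. Then $\pi_1(G/\Gamma)=\Z_4\rtimes\Z$, where the generator of $\Z$ acts by inversion. This group has no direct factor $\Z$, so $G/\Gamma$ is not a product with a circle, although $b=1$.
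\end{example}

\begin{example}\label{ex:analytic}
Let $n\geq4$, let $\Sigma$ be a closed orientable analytic Riemannian surface of genus $k$, and let $M=\Sigma\times S^2\times\T^{n-4}$ with the product metric, $S^2$ being round. Consider the energy of $\Sigma$, the three angular momenta of $S^2$ and the $n-4$ momenta of the torus. These are $n$ analytic first integrals. They are independent wherever the $\Sigma$- and $S^2$-components of $p$ are both non-zero. Here $b=n+2k-4$. So $k=2$ gives a manifold with $b=n$ that is not a torus, and $k>2$ gives $b>n$.
\end{example}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We use two results from $C^1$ dynamics. The first is due to Bessa, Ferreira, Rocha and Varandas, and is the Hamiltonian counterpart of theorems in \cite{BC,ABC}.

\begin{theorem*}[Generic transitivity {\cite[Theorem 2]{BFRV}}]
On a closed connected symplectic manifold of dimension at least $4$, there is a residual set of $C^2$ Hamiltonians for which, for almost every energy, the flow is topologically transitive on each component of the energy level.
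\end{theorem*}

\begin{theorem*}[Closing lemma \cite{PR}; see also \cite{Arn}]
Let $H$ be a $C^2$ Hamiltonian with complete flow on a symplectic manifold, not necessarily compact. Let $U$ be an open set containing a recurrent point that is not a rest point. Every neighbourhood of $H$ in the Whitney $C^2$ topology contains a Hamiltonian with a periodic orbit that meets $U$.
\end{theorem*}

After a further small perturbation, this periodic orbit may be taken non-degenerate \cite{Rob}. It then survives smoothing, so the new Hamiltonian may be taken $C^\infty$.

To apply the first theorem, note that any relatively compact open subset of $T^*M$ embeds symplectically in a closed symplectic manifold of dimension $2n$. Indeed, by the Nash--Tognoli theorem \cite{Tog} and resolution of singularities, $M$ is a component of the real locus of a smooth projective variety defined over $\R$. It is Lagrangian for the Fubini--Study form. Now use Weinstein's neighbourhood theorem and multiply the symplectic form by a large constant.

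\subsection{Islands}
Choose a metric on $M$ that is isometric, on some open set, to a neighbourhood of a great circle in the round sphere $S^n$. Let $H_0=\frac12|p|^2$. Let $Z_0\subset T^*M$ be the union of the zero section and the orbits of $H_0$, of all energies, that run along this great circle. It is closed and nowhere dense.

Give $T^*M$ the Sasaki metric, with its compatible almost complex structure $J$, and let $\|\cdot\|_2$ denote the associated uniform $C^2$ norm. If $\|H-H_0\|_2<\frac12$, then $H$ is Tonelli. If also $H=H_0$ near $Z_0$, then $H$ has no critical points off the zero section. Each level $H^{-1}(e)$ with $e>0$ is then a sphere bundle over $M$, and it is connected because $n\geq2$.

At a regular point $y$ of $H$, let $E_y$ be the orthogonal complement of $X_H$ and $JX_H$, and let $\Pi$ be the orthogonal projection onto it. The \emph{linear Poincar\'e flow} is the symplectic cocycle
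\[
P^t(y)=\Pi\circ D\phi^t(y):E_y\to E_{\phi^ty}.
\]
It depends continuously on $(t,y)$, and on $H$ in the $C^2$ topology.

\begin{definition}
An \emph{island} of $H$ is a set $D=\{I^2+|w|^2\leq\rho^2\}$, where
\[
(\varphi,I,w_1,\dots,w_{n-1})\in\R/\tau\Z\times\R\times(\R^2)^{n-1}
\]
are smooth symplectic coordinates on a neighbourhood of $D$ in which
\[
H=h(S),\qquad S=I+\tfrac12\sum_j\nu_j|w_j|^2,\qquad h'>0,\qquad\nu_j\tau=\pm\tfrac\pi2 .
\]
\end{definition}

The flow of $S$ is $4\tau$-periodic, and $X_H$ is a constant multiple of $X_S$ on each energy level. So an island is invariant and consists of periodic orbits, and $P^t$ is uniformly bounded on its intersection with each energy level. The same bound holds on $Z_0\cap H^{-1}(e)$, $e>0$, when $H=H_0$ near $Z_0$.

\begin{lemma}\label{lem:island}
Let $\gamma$ be a periodic orbit of a smooth Hamiltonian $H$, with minimal period $\tau$ and $(P^\tau)^2=-1$. Then there is a smooth function $G$, arbitrarily $C^2$-small and supported arbitrarily close to $\gamma$, such that $H+G$ has an island whose interior contains $\gamma$.
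\end{lemma}

\begin{proof}
Choose symplectic coordinates $(\varphi,I,w)$ in which $\gamma=\{I=0,w=0\}$ and $X_H=\partial_\varphi$ along $\gamma$. A symplectic matrix with square $-1$ is symplectically conjugate to a direct sum of plane rotations through $\pm\pi/2$. By Floquet theory, a periodic linear symplectic change of $w$, accompanied by a change of $I$ that is quadratic in $w$, brings $H$ to the form
\[
H=e+S+I\langle q(\varphi),w\rangle+a(\varphi)I^2+O_3 .
\]
Here $S$ is as in the definition, and $O_3$ denotes terms of order three in $(I,w)$. Let $\dot w=\Omega w$ be the linear system generated by $\frac12\sum\nu_j|w_j|^2$.

Composing $H$ with the time-one map of $I\langle u(\varphi),w\rangle$ replaces $q$ by $q-u'+\Omega u$, and otherwise changes only $a$ and the $O_3$ terms. The equation $u'=\Omega u+q$ has a $\tau$-periodic solution, because $1$ is not an eigenvalue of $e^{\tau\Omega}$. So we may assume $q=0$. The time-one map of $v(\varphi)I^2$ then replaces $a$ by $a-v'$, so we may assume that $a$ is constant. Since $S^2-I^2=O_3$, we have
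\[
H=e+S+aS^2+\mathcal R,\qquad \mathcal R=O_3 .
\]
Let $G$ be $-\mathcal R$ multiplied by a cut-off function of $(I,w)/\rho$ that equals $1$ near the unit ball. Then $\|G\|_2=O(\rho)$, and $\{I^2+|w|^2\leq\rho^2\}$ is an island of $H+G$ for small $\rho$.
\end{proof}

\subsection{Adding an island}

\begin{proposition}\label{prop:add}
Let $H$ be smooth, with $\|H-H_0\|_2<\frac12$ and $H=H_0$ near $Z_0$. Let $Z$ be the union of $Z_0$ and finitely many disjoint islands of $H$ that miss $Z_0$, and put $W=T^*M\setminus Z$. Let $U$ be an open ball with $\overline U\subset W$, and let $\varepsilon>0$. Then there is $G\in C_c^\infty(W)$ with $\|G\|_2<\varepsilon$ such that $H+G$ has an island in $W$ whose interior meets $U$.
\end{proposition}

\begin{proof}
Assume that $\varepsilon<\frac12-\|H-H_0\|_2$. Perturbations with compact support in $W$ leave $Z$ and $W$ invariant. Let $e>0$ be a value of $H$ on $U$. The set $Z_e=Z\cap H^{-1}(e)$ is non-empty, compact and invariant, and $\|P^t\|\leq C$ on $Z_e$ for some $C$ and all $t\in\R$. Choose $T$ with
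\[
8\pi c_0C^2/T<\varepsilon/3,
\]
where $c_0$ is the constant of Step 3, which depends only on $n$. By continuity there are an open neighbourhood $N$ of $Z_e$ and $\delta\in(0,\varepsilon/3)$ with the following property.

\smallskip
\noindent$(*)$ If $\|H'-H\|_2<\delta$ and $y\in N$, then for $0\leq t\leq T$ the $H'$-orbit of $y$ misses $\overline U$, and its linear Poincar\'e flow satisfies $\|P^t(y)^{\pm1}\|\leq2C$.

\smallskip\noindent\emph{Step 1: an orbit from $U$ to $N$.}
Let $N'$ be an open neighbourhood of $Z_e$ with $\overline{N'}\subset N$. For small $\kappa>0$, the compact set $\{|H-e|\leq\kappa\}\setminus N'$ lies in $W$. Fix $\vartheta\in C_c^\infty(W)$ equal to $1$ near it.

Embed a large disc bundle, containing this set and the support of $\vartheta$, in a closed symplectic manifold, and extend $H$ smoothly. By generic transitivity there is $\tilde H$, arbitrarily $C^2$-close to $H$, with a transitive level component arbitrarily close to $H^{-1}(e)$. This component lies in $\{|H-e|\leq\kappa\}$ and meets both $U$ and $N'$. So some $\tilde H$-orbit in it runs from $U$ to $N'$, forwards or backwards in time. Stop it when it first reaches $\overline{N'}$.

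The resulting segment lies where $\vartheta=1$, so it is also an orbit segment of
\[
H_1=H+\vartheta(\tilde H-H).
\]
Since $\vartheta$ was fixed first, we may assume $\|H_1-H\|_2<\delta/2$. There are then a non-empty open set $U_1\subset U$ and $\delta'\in(0,\delta/2)$ such that, whenever $\|H'-H_1\|_2<\delta'$, every $H'$-orbit through $U_1$ meets $N$.

\smallskip\noindent\emph{Step 2: closing it inside $W$.}
Choose $\vartheta_k\in C_c^\infty(W)$ such that, near any compact subset of $W$, $\vartheta_k=1$ for all large $k$. On each compact subset the $C^2$ norms of the $\vartheta_k$ are bounded independently of $k$. So there is a Whitney neighbourhood of $H_1|W$ whose members $\hat H$ satisfy $\|\vartheta_k(\hat H-H_1)\|_2<\delta'$ for all $k$.

By Poincar\'e recurrence, $U_1$ contains a recurrent point of $H_1$. The closing lemma on $W$ gives a smooth $\hat H$ in this neighbourhood with a periodic orbit $\gamma\subset W$ that meets $U_1$. Take $k$ so large that $\vartheta_k=1$ near $\gamma$ and near the support of $H_1-H$, and put
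\[
H_2=H+\vartheta_k(\hat H-H)=H_1+\vartheta_k(\hat H-H_1).
\]
Then $H_2-H\in C_c^\infty(W)$, and $\|H_2-H_1\|_2<\delta'$. The curve $\gamma$ is a periodic orbit of $H_2$, and it meets both $U$ and $N$. Parametrise it so that $y=\gamma(0)\in N$. By $(*)$, its minimal period $\tau$ exceeds $T$.

\smallskip\noindent\emph{Step 3: changing its monodromy.}
Now let $P^t=P^t(y)$ refer to $H_2$. Write the polar decomposition $P^\tau=AO$ on $E_y$, where $A$ is positive symmetric and symplectic and $O$ is unitary. Since $AJA=J$, we have $(AJ)^2=-1$. The map $O^{-1}J$ is unitary, so it equals $\exp\xi$ for some skew-Hermitian $\xi$ with $\|\xi\|\leq\pi$. Thus
\[
(P^\tau\exp\xi)^2=-1 .
\]

Let $\lambda:[0,\tau]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $[T,\tau]$, with $|\lambda'|\leq2/T$. Put
\[
\Xi(t)=\lambda'(t)\,P^t\xi(P^t)^{-1}\in\mathfrak{sp}(E_{\gamma(t)}),\qquad Q_t(v,v')=\omega(\Xi(t)\Pi v,\Pi v').
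\]
The form $Q_t$ is symmetric and has $\dot\gamma(t)$ in its kernel. By $(*)$, $\|Q_t\|\leq8\pi C^2/T$. Fix a cut-off function $\vartheta_0$ on $\R$, equal to $1$ near $0$. On a thin tube about $\gamma$ define
\[
G_1(\exp_{\gamma(t)}v)=\tfrac12\,\vartheta_0(|v|/\rho)\,Q_t(v,v),\qquad v\perp\dot\gamma(t),
\]
and extend $G_1$ by zero. Its second derivatives in $v$ are bounded by a constant multiple of $\|Q_t\|$. Its other derivatives of order at most two are $O(\rho)$. Hence
\[
\limsup_{\rho\to0}\|G_1\|_2\leq c_0\sup_t\|Q_t\|
\]
for a constant $c_0$ that depends only on $n$ and $\vartheta_0$. For small $\rho$ we have $G_1\in C_c^\infty(W)$ and $\|G_1\|_2<\varepsilon/3$.

Along $\gamma$, the function $G_1$ and its differential vanish, and its Hessian is $Q_t$. So $\gamma$ is an orbit of $H_2+G_1$, and the variational equation acquires the extra term $\Xi(t)\Pi$. The new linear Poincar\'e flow $\tilde P^t$ therefore satisfies
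\[
\tfrac{d}{dt}\big((P^t)^{-1}\tilde P^t\big)=\lambda'(t)\,\xi\,(P^t)^{-1}\tilde P^t .
\]
Hence $\tilde P^t=P^t\exp(\lambda(t)\xi)$, and $(\tilde P^\tau)^2=-1$. Lemma \ref{lem:island} creates the required island by one more perturbation of size less than $\varepsilon/3$. The total size is less than $\delta+2\varepsilon/3<\varepsilon$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:all})]
Let $V_1,V_2,\dots$ be a basis of non-empty open sets of $T^*M$. Starting from $H_0$, we define smooth Hamiltonians $H^{(k)}=H_0+G_1+\dots+G_k$, each with finitely many disjoint islands. If $V_k$ meets the interior of an island already constructed, put $G_k=0$. Otherwise $V_k$ misses all those islands, and it contains a closed ball that also misses $Z_0$. Proposition \ref{prop:add} then gives $G_k$ with $\|G_k\|_2<2^{-k-2}$ that vanishes near $Z_0$ and near the earlier islands, and that creates a new island whose interior meets $V_k$.

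The limit $H=\lim H^{(k)}$ is $C^2$ and satisfies $\|H-H_0\|_2\leq\frac14$, so it is Tonelli. On each island it still equals $h(S)$. The interiors of the islands $D_1,D_2,\dots$ form an open dense set that consists of periodic orbits.

In the coordinates of $D_m$, put $\varrho_j=|w_j|^2$ and define
\[
f_{m,j}=\varrho_j\exp\Big(\frac{-1}{\rho^2-I^2-\sum_l\varrho_l}\Big),\qquad j=1,\dots,n-1,
\]
on the interior of $D_m$, with $f_{m,j}=0$ elsewhere. These functions are smooth. Choose $\varepsilon_m>0$ decreasing so fast that each sum $F_{j+1}=\sum_m\varepsilon_mf_{m,j}$ converges in $C^\infty$. On $D_m$, both $H$ and the $f_{m,j}$ are functions of the commuting variables $I,\varrho_1,\dots,\varrho_{n-1}$. So $H,F_2,\dots,F_n$ are in involution on a dense set, and hence everywhere.

Finally, regard $(S,f_{m,1},\dots,f_{m,n-1})$ as a function of $(I,\varrho)$ on the connected open set $\{I^2+\sum\varrho_l<\rho^2\}\subset\R^n$. Its Jacobian is analytic and non-zero at the origin, so it is non-zero on a dense set. The differentials of $I,\varrho_1,\dots,\varrho_{n-1}$ are independent wherever all $w_j\neq0$, and $dH=h'(S)\,dS$ with $h'>0$. Thus $H,F_2,\dots,F_n$ are independent on a dense subset of every island, and so on an open dense subset of $T^*M$.
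\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} M.-C. Arnaud, \emph{Le ``closing lemma'' en topologie $C^1$}, M\'em. Soc. Math. Fr. \textbf{74} (1998).

\bibitem{ABC} M.-C. Arnaud, C. Bonatti and S. Crovisier, \emph{Dynamiques symplectiques g\'en\'eriques}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1401--1436.

\bibitem{AX} M.-C. Arnaud and J. Xue, \emph{A $C^1$ Arnol'd-Liouville theorem}, arXiv:1612.08755.

\bibitem{Ber} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton-Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 445--452.

\bibitem{BFRV} M. Bessa, C. Ferreira, J. Rocha and P. Varandas, \emph{Generic Hamiltonian dynamics}, J. Dynam. Differential Equations \textbf{29} (2017), 203--218; arXiv:1203.3849.

\bibitem{Bia} M. Bialy, \emph{Integrable geodesic flows on surfaces}, arXiv:0906.0100.

\bibitem{BT} A. V. Bolsinov and I. A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}, Invent. Math. \textbf{140} (2000), 639--650.

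\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. \textbf{158} (2004), 33--104.

\bibitem{But} L. T. Butler, \emph{A new class of homogeneous manifolds with Liouville-integrable geodesic flows}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{21} (1999), 127--131.

\bibitem{BS} L. T. Butler and A. Sorrentino, \emph{Weak Liouville-Arnol'd theorems and their implications}, Comm. Math. Phys. \textbf{315} (2012), 109--133; arXiv:1011.0172.

\bibitem{Car} M. J. Dias Carneiro, \emph{On minimizing measures of the action of autonomous Lagrangians}, Nonlinearity \textbf{8} (1995), 1077--1085.

\bibitem{Fat} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, preliminary version 10, 2008.

\bibitem{FGS} A. Fathi, A. Giuliani and A. Sorrentino, \emph{Uniqueness of invariant Lagrangian graphs in a homology or a cohomology class}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 659--680.

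\bibitem{Fra} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

\bibitem{Koz} V. V. Kozlov, \emph{Topological obstacles to the integrability of natural mechanical systems}, Dokl. Akad. Nauk SSSR \textbf{249} (1979), 1299--1302.

\bibitem{Mat} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{New} S. E. Newhouse, \emph{Quasi-elliptic periodic points in conservative dynamical systems}, Amer. J. Math. \textbf{99} (1977), 1061--1087.

\bibitem{PR} C. C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 261--313.

\bibitem{Rob} R. C. Robinson, \emph{Generic properties of conservative systems}, Amer. J. Math. \textbf{92} (1970), 562--603.

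\bibitem{Sor} A. Sorrentino, \emph{On the integrability of Tonelli Hamiltonians}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5071--5089; arXiv:0903.4300.

\bibitem{Sor2} A. Sorrentino, \emph{A variational approach to the study of the existence of invariant Lagrangian graphs}, arXiv:1309.1019.

\bibitem{Tai} I. A. Taimanov, \emph{Topological obstructions to the integrability of geodesic flows on nonsimply connected manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 429--435.

\bibitem{Tog} A. Tognoli, \emph{Su una congettura di Nash}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{27} (1973), 167--185.

\end{thebibliography}

\end{document}
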